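# The Combinatorics of Askey–Wilson Linearization Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a lattice path formula for the integral of a product of any number of Askey–Wilson polynomials, with all four parameters free. After multiplication by one shifted factorial, the integral is a sum of explicit products. These products are nonnegative when $0\le q\le 1$, the parameters are nonnegative, and their pairwise products are at most $1$. For the Wilson polynomials the sum is a polynomial in the four parameters with nonnegative integer coefficients.

## 1. Introduction

The Askey–Wilson polynomials $p_n$ [3] have all the classical orthogonal polynomials as special or limiting cases. Their moments have a combinatorial description due to Corteel and Williams [6], and their coefficients have one due to Cho, Kim and Kim [4]. In this paper we describe their linearization coefficients

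$$L(p_{n_1}p_{n_2}\cdots p_{n_s}),\tag{1.1}$$

where $L$ is integration against the normalized Askey–Wilson measure.

For the Hermite, Charlier, Laguerre and Meixner polynomials, (1.1) counts weighted matchings, set partitions or derangements; see [24] and the survey [5]. For $q$-analogues the problem has been solved one family at a time. Ismail, Stanton and Viennot [13] treated the $q$-Hermite polynomials. De Médicis, Stanton and White [8] treated the Al-Salam–Carlitz $q$-Charlier polynomials, and found that the answer is not simply a weighted form of the $q=1$ answer. Other $q$-Charlier and $q$-Laguerre polynomials appear in [1], [11], [12], [16], [17].

All these $q$-families are special or limiting cases of the Al-Salam–Chihara polynomials, in which two of the four parameters $a,b,c,d$ vanish. When $abcd\ne0$ the recurrence coefficients have denominators. The general path formula of de Médicis and Stanton [7] still applies to three factors, but its weights are differences of these rational functions.

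Our main result (Theorem 2) states that, with $N=n_1+\cdots+n_s$,

$$(-1)^N(abcd;q)_N\,L(p_{n_1}\cdots p_{n_s})$$

is the generating function of a finite set of paths in $\mathbb N^3$. Apart from $q$-binomial coefficients, each weight is a monomial times factors such as $1-q^t$, $1-abq^t$ and $1-abcdq^t$. There are no denominators and no signs. In the limit $q\to1$ we obtain a combinatorial interpretation for the Wilson polynomials (Corollary 11).

The formula holds for all parameters, but its terms are nonnegative only under a sign condition: $a,b,c,d$ should have a common sign. Thus it does not give a combinatorial proof of the positivity theorems of Gasper [10] and Rahman [19] for the Jacobi and continuous $q$-Jacobi polynomials. Conditions for numerical nonnegativity of (1.1) have been studied by Askey [2] and Szwarc [21], [22]. What we add is a polynomial formula for any number of factors.

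The proof replaces multiplication by $p_n$ with a difference operator acting on two of the parameters. The operators involved are of the type used by Kalnins and Miller [15] and Rosengren [20]. They realize the quadratic algebra of the matrix ansatz for the exclusion process [9], [23]. The main step, Theorem 5, lifts a generating function of Ismail and Wilson [14] to this algebra. It plays the role that Wick products play in [1].

We collect the facts we need about the polynomials in §2, and introduce the operators in §3. The paths and the main theorem are in §4. The proof occupies §5 and §6, and §7 contains two limiting cases.

We write $(e)_n=(e;q)_n=(1-e)(1-eq)\cdots(1-eq^{n-1})$ and $(e_1,\dots,e_t)_n=(e_1)_n\cdots(e_t)_n$. We also put

$$[n]=\frac{1-q^n}{1-q},\qquad {n\brack k}=\frac{(q)_n}{(q)_k(q)_{n-k}},\qquad Q=abcd.$$

## 2. The Askey–Wilson polynomials

Let $a,b,c,d,q$ be indeterminates, and let $\mathbb K=\mathbb Q(a,b,c,d,q)$. The Askey–Wilson polynomial of degree $n$ in $X=z+z^{-1}$ is

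$$p_n(X)=a^{-n}(ab,ac,ad)_n\;{}_4\phi_3\!\left({q^{-n},\,Qq^{n-1},\,az,\,a/z\atop ab,\,ac,\,ad};q,q\right).\tag{2.1}$$

It is symmetric in $a,b,c,d$. We shall work with

$$P_n=(-1)^np_n .$$

Changing the signs of all four parameters turns $p_n(X)$ into $P_n(-X)$. So a statement about $P_n$ with nonnegative parameters is also a statement about $p_n$ with nonpositive parameters.

Let $L=L_{a,b,c,d}$ be the linear functional with $L(1)=1$ and $L(p_n)=0$ for $n\ge1$. The $p_n$ are orthogonal with respect to $L$ [3]. For parameters of modulus less than $1$ and $0<q<1$, it is normalized integration over $z=e^{i\theta}$, $0\le\theta\le\pi$, with weight

$$\frac{(z^2,z^{-2})_\infty}{(az,a/z,bz,b/z,cz,c/z,dz,d/z)_\infty}.$$

The total mass of this weight is $2\pi (Q)_\infty/(q,ab,ac,ad,bc,bd,cd)_\infty$. Multiplying the weight by $(1-cz)(1-c/z)=1+c^2-cX$ replaces $c$ by $qc$. Hence, for every polynomial $f$,

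$$L_{a,b,c,d}\big((1+c^2-cX)f\big)=\frac{(1-ac)(1-bc)(1-cd)}{1-Q}\,L_{a,b,qc,d}(f).\tag{2.2}$$

Both sides are rational in the parameters, so (2.2) holds over $\mathbb K$.

The only other fact we use is the generating function of Ismail and Wilson [14], [18, §14.1]. Its coefficient of order $n$ is

$$z^np_n(X)=\sum_{k=0}^n C_{n,k}\,(az,bz)_k\prod_{m=0}^{n-k-1}(cq^m-z)(dq^m-z),\tag{2.3}$$

where

$$C_{n,k}={n\brack k}\,(abq^k)_{n-k}\,(cdq^{n-k})_k.\tag{2.4}$$

## 3. The moments

We let the last two parameters vary. Let $x,y$ be new indeterminates. For $f\in\mathbb K[X]$ of degree at most $N$, put

$$\langle f\rangle_N=(abxy)_N\,L_{a,b,x,y}(f)\in\mathbb K(x,y).$$

If $\varepsilon$ denotes evaluation at $(x,y)=(c,d)$, then $\varepsilon\langle f\rangle_N=(Q)_NL(f)$.

Let $\sigma$ and $\tau$ be the $\mathbb K$-linear substitutions $x\mapsto qx$ and $y\mapsto qy$. For $\chi,\psi\in\mathbb K[z]$ of degree at most two, define the difference operator

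$$T[\chi,\psi]=\frac{\chi(y)\psi(x)}{x-y}\,\sigma-\frac{\chi(x)\psi(y)}{x-y}\,\tau.\tag{3.1}$$

Applied to a symmetric polynomial in $x$ and $y$, the numerator of (3.1) is antisymmetric, so the result is again a symmetric polynomial. Its degree in $x$ is at most one more than before. The operator

$$\nabla=T[1,1]=\frac1{x-y}(\sigma-\tau)$$

lowers the degree in $x$ by at least one, and $\nabla1=0$.

From now on

$$\phi(z)=(1-az)(1-bz),\qquad T[\chi]=T[\chi,\phi],\qquad I=-T[z],\qquad J=-T[1+z^2].$$

**Theorem 1.** *If $\deg f\le N$, then*

$$\langle f\rangle_{N+1}=I\langle f\rangle_N,\qquad \langle Xf\rangle_{N+1}=J\langle f\rangle_N .$$

*In particular the moments are given by $(Q)_N\,L(X^N)=\varepsilon J^N1$.*

*Proof.* Since $(abxy)_{N+1}=(1-abxy)(qabxy)_N$, identity (2.2) becomes

$$(1+x^2)\langle f\rangle_{N+1}-x\langle Xf\rangle_{N+1}=(1-xy)\phi(x)\,\sigma\langle f\rangle_N.$$

The same holds with $x,\sigma$ exchanged for $y,\tau$. These two linear equations have determinant $(x-y)(1-xy)\neq0$, so it is enough to check that the proposed values satisfy them.

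The polynomial $(1+x^2)z-x(1+z^2)$ vanishes at $z=x$ and equals $(y-x)(1-xy)$ at $z=y$. By (3.1),

$$(1+x^2)I-xJ=(1-xy)\phi(x)\sigma,$$

which is the first equation. The second is symmetric to it. $\square$

Write $P_n=\sum_k g_kX^k$, and put $\widehat P_n=\sum_k g_kJ^kI^{n-k}$. Theorem 1 gives

$$\langle P_nf\rangle_{N+n}=\widehat P_n\langle f\rangle_N\qquad(\deg f\le N).\tag{3.2}$$

## 4. The linearization of products

For $N=n_1+\cdots+n_s$ define

$$\Lambda(n_1,\dots,n_s)=(Q)_N\,L(P_{n_1}\cdots P_{n_s}).$$

By (3.2),

$$\Lambda(n_1,\dots,n_s)=\varepsilon\,\widehat P_{n_1}\cdots\widehat P_{n_s}1.\tag{4.1}$$

We now describe the paths. They move among the points $(i,j,r)\in\mathbb N^3$, and $r$ is called the *height*. There are four *$D$-steps of rank $m$* from the point $(i,j,r)$.

| | endpoint | allowed if | weight |
|---|---|---|---|
| D1 | $(i+1,j,r)$ | $j>m$ | $d\,q^m(1-q^{j-m})(1-acq^{m+r})(1-bcq^{i+r})$ |
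| D2 | $(i,j+1,r)$ | $i>m$ | $c\,q^m(1-q^{i-m})(1-bdq^{m+r})(1-adq^{j+r})$ |
| D3 | $(i,j,r+1)$ | $i,j>m$ | $cd\,q^{2m}(1-q^{i-m})(1-q^{j-m})(1-adq^{j+r})(1-bcq^{i+r})$ |
| D4 | $(i+1,j+1,r-1)$ | $r>0$ | $(1-q^r)(1-Qq^{2m+r-1})$ |

There are two *$E$-steps with label $e$* from $(i,j,r)$.

| | endpoint | allowed if | weight |
|---|---|---|---|
| E1 | $(i,j,r)$ | always | $(1-ecq^i)(1-edq^{j+r})$ |
| E2 | $(i+1,j,r-1)$ | $r>0$ | $e(1-q^r)$ |

A *block of size $n$ and type $k$*, where $0\le k\le n$, consists of the following, in this order:

1. $n-k$ allowed $D$-steps, of ranks $0,1,\dots,n-k-1$;
2. $2k$ allowed $E$-steps, with labels $a,b,aq,bq,\dots,aq^{k-1},bq^{k-1}$;
3. a *jump* $(i,j,r)\to(i,j,r+k)$, of weight $C_{n,k}$ as in (2.4).

Let $\mathcal P(n_1,\dots,n_s)$ be the set of paths that start at $(0,0,0)$, consist of blocks of sizes $n_1,\dots,n_s$ and arbitrary types, and end at height $0$. The weight $w(\pi)$ of a path $\pi$ is the product of the weights of its steps and jumps.

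**Theorem 2.** *For all $n_1,\dots,n_s\ge0$,*

$$(abcd;q)_N\;L(P_{n_1}P_{n_2}\cdots P_{n_s})=\sum_{\pi\in\mathcal P(n_1,\dots,n_s)}w(\pi).\tag{4.2}$$

Let us look at two cases. No $D$-step is allowed at the origin. So the first block always has type $n_1$, ends at $(0,0,n_1)$, and has weight $(ac,ad,bc,bd,cd)_{n_1}$. The last block must have type $0$.

For $s=2$ and $n_1=n_2=n$, the second block must consist of $n$ steps D4. The one resulting path gives the norm

$$\Lambda(n,n)=(q,ab,ac,ad,bc,bd,cd,Qq^{n-1})_n .$$

The set $\mathcal P(1,1,1)$ has four elements. They give

$$\Lambda(1,1,1)=(1-q)^2(1-Q)\,(ab,ac,ad,bc,bd,cd)_1\;S,$$

where

$$\begin{aligned}S={}&a(1-cd)(1-bd)(1-bcq)+b(1-cd)(1-ac)(1-adq)\\&+c(1-ab)(1-bd)(1-adq)+d(1-ab)(1-ac)(1-bcq).\end{aligned}$$

In terms of the elementary symmetric functions of $a,b,c,d$, this is

$$S=e_1-(2+q)e_3+(1+2q)Qe_1-qQe_3,$$

in agreement with the three-term recurrence.

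The proof of Theorem 2 has two parts. In §5 we write $\widehat P_n$ as a sum of $n+1$ products of first-order operators, one for each type of block. In §6 we show that these operators act by the steps above on a family of functionals indexed by $\mathbb N^3$.

## 5. The polynomials as difference operators

Let $\mathcal A_n$ be the $\mathbb K$-span of all products $T[\chi^{(1)}]\cdots T[\chi^{(n)}]$ of $n$ factors. It contains $\widehat P_n$. Put $U=T[1]$ and $V=T[z^2]$.

**Lemma 3.** *The operator $I$ commutes with $U$ and $V$, and*

$$UV-qVU=(1-q)I^2.$$

*Consequently $\dim\mathcal A_n\le\binom{n+2}2$.*

*Proof.* In $T[\chi]T[\chi']$, the coefficients of $\sigma^2$ and $\tau^2$ depend only on the product $\chi\chi'$, and they do so linearly. They therefore cancel in each of the three relations.

The coefficient of $\sigma\tau$ is $-\phi(x)\phi(y)M(\chi,\chi')/(x-y)$, where

$$M(\chi,\chi')=\frac{\chi(x)\chi'(qy)}{x-qy}+\frac{\chi(y)\chi'(qx)}{qx-y}.$$

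Combining the first fractions and the second fractions separately gives

$$\begin{aligned}
M(z,1)-M(1,z)&=1-1=0,\\
M(z,z^2)-M(z^2,z)&=-qxy+qxy=0,\\
M(1,z^2)-qM(z^2,1)-(1-q)M(z,z)&=-q(x+y)+q(x+y)=0.
\end{aligned}$$

This proves the relations. They show that $\mathcal A_n$ is spanned by the operators $V^lI^{n-k-l}U^k$ with $k+l\le n$. $\square$

Let $\chi_m(z)=(cq^m-z)(dq^m-z)$, and define

$$D_l=T[\chi_0]\,T[\chi_1]\cdots T[\chi_{l-1}],\qquad E_k=T[\phi(q^{k-1}z)]\cdots T[\phi(qz)]\,T[\phi(z)].$$

Let $\Phi_k$ be multiplication by $(ax,bx,ay,by)_k$. We have

$$\phi(x)(aqx,bqx)_k=(ax,bx)_{k+1},\qquad \phi(q^ky)(ay,by)_k=(ay,by)_{k+1}.$$

Thus (3.1) gives $T[\phi(q^kz)]\,\Phi_k=\Phi_{k+1}\nabla$, and by induction

$$E_k=\Phi_k\nabla^k.\tag{5.1}$$

**Lemma 4.** *For $k+l\le n$ let $W_{k,l}=D_lI^{n-k-l}E_k\in\mathcal A_n$. Then*

$$\varepsilon\,J^{l'}\,W_{k,l}\,J^{k'}1\tag{5.2}$$

*is zero if $k'<k$ or $l'<l$, and it is nonzero if $(k',l')=(k,l)$.*

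*Proof.* The symmetric polynomial $J^{k'}1$ has degree at most $k'$ in $x$. If $k'<k$, it is killed by $\nabla^k$, and hence by $E_k$.

The functional $\varepsilon J^{l'}$ is a linear combination of the functionals $\varepsilon\sigma^i\tau^j$ with $i+j=l'$. By (3.1), $\varepsilon\sigma^i\tau^jT[\chi_m]$ is a combination of two terms. The first is $\varepsilon\sigma^{i+1}\tau^j$, whose coefficient is a multiple of $\chi_m(dq^j)$ and so vanishes if $j=m$. The second is $\varepsilon\sigma^i\tau^{j+1}$, whose coefficient is a multiple of $\chi_m(cq^i)$ and so vanishes if $i=m$.

Hence, if $i,j\ge m$, both exponents of each surviving term are at least $m+1$. By induction, both exponents of each term of $\varepsilon J^{l'}D_l$ are at least $l$. Their sum is $l'+l$, so there are no such terms when $l'<l$.

Finally let $(k',l')=(k,l)$. The quantity (5.2) is a polynomial in $a,b,c,d,q$, and it is enough to show that it is nonzero at $a=b=c=d=0$. There

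$$D_l=V^l,\qquad E_k=U^k,\qquad J=-(U+V),\qquad I1=1,$$

and $\varepsilon$ takes the constant term. The operator $U$ lowers total degree by one and $V$ raises it by one. Lemma 3 gives $UV^k1=(1-q^k)V^{k-1}1$, so $U^kV^k1=(q)_k$. Therefore (5.2) specializes to $(-1)^{k+l}(q)_k(q)_l\ne0$. $\square$

**Theorem 5.** *For every $n\ge0$,*

$$\widehat P_n=\sum_{k=0}^nC_{n,k}\,D_{n-k}E_k .\tag{5.3}$$

*Proof.* By Lemma 4, the matrix (5.2), indexed by the pairs with $k+l\le n$ and $k'+l'\le n$, is triangular with nonzero diagonal. So the $W_{k,l}$ are linearly independent. By Lemma 3 they form a basis of $\mathcal A_n$, and we may write

$$\widehat P_n=\sum_{k+l\le n}c_{k,l}W_{k,l}.$$

If $k'+l'<n$, then Theorem 1, (3.2) and orthogonality give

$$\varepsilon J^{l'}\widehat P_nJ^{k'}1=(Q)_{n+k'+l'}\,L(X^{k'+l'}P_n)=0 .$$

By Lemma 4 and induction on $k+l$, it follows that $c_{k,l}=0$ whenever $k+l<n$.

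To find the remaining coefficients, observe that the coefficient of $\tau^n$ in $T[\chi^{(1)}]\cdots T[\chi^{(n)}]$ is

$$\chi^{(1)}(x)\cdots\chi^{(n)}(x)\prod_{t=0}^{n-1}\frac{\phi(q^ty)}{q^ty-x}.$$

Hence there is a well-defined linear map $\mathcal A_n\to\mathbb K[z]$ that sends this product of operators to $\chi^{(1)}(z)\cdots\chi^{(n)}(z)$. It sends $\widehat P_n$ to

$$\sum_kg_k(-1-z^2)^k(-z)^{n-k}=(-z)^nP_n(X)=z^np_n(X),$$

and it sends $W_{k,n-k}$ to

$$f_k(z)=(az,bz)_k\,\chi_0(z)\cdots\chi_{n-k-1}(z).$$

The $f_k$ are linearly independent, because $f_k(cq^m)$ is zero for $m<n-k$ and nonzero for $m=n-k$. Comparison with (2.3) now gives $c_{k,n-k}=C_{n,k}$. $\square$

## 6. Combinatorial evaluation of $\Lambda(n_1,\dots,n_s)$

To the point $(i,j,r)$ we attach the functional

$$[i,j,r]=\varepsilon\,\sigma^i\tau^j\,\nabla^r .$$

Then $[0,0,0]=\varepsilon$. Also $[i,j,r]\,1$ equals $1$ if $r=0$, and it equals $0$ otherwise. These functionals are linearly dependent, so an operator can act on them in many ways. The next two lemmas choose a way in which no denominator appears.

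**Lemma 6.** *Let $\chi=u_0+u_1z+u_2z^2$ and $\psi=v_0+v_1z+v_2z^2$. For $r\ge0$,*

$$\nabla^r\,T[\chi,\psi]=T[\chi,\psi(q^rz)]\,\nabla^r+(1-q^r)(u_2v_0-q^{r-1}u_0v_2)\,\sigma\tau\,\nabla^{r-1},\tag{6.1}$$

*where the last term is absent if $r=0$.*

*Proof.* First let $r=1$. The coefficients of $\sigma^2$ in $\nabla T[\chi,\psi]$ and in $T[\chi,\psi(qz)]\nabla$ are both equal to

$$\frac{\chi(y)\psi(qx)}{(x-y)(qx-y)}.$$

The coefficients of $\tau^2$ agree in the same way. The coefficients of $\sigma\tau$ differ by

$$\frac{H(x,qy)-H(qx,y)}{x-y},\qquad\text{where } H(x,y)=\frac{\chi(x)\psi(y)-\chi(y)\psi(x)}{x-y}.$$

Now $H=h_0+h_1(x+y)+h_2xy$ with $h_1=u_2v_0-u_0v_2$. So the difference is $(1-q)h_1$, as claimed.

For the induction step, apply $\nabla$ on the left of (6.1). Use the case $r=1$ with $\psi(q^rz)$ in place of $\psi$, together with $\nabla\sigma\tau=q\,\sigma\tau\nabla$. The coefficient of $\sigma\tau\nabla^r$ is

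$$(1-q)(u_2v_0-q^{2r}u_0v_2)+q(1-q^r)(u_2v_0-q^{r-1}u_0v_2)=(1-q^{r+1})(u_2v_0-q^ru_0v_2).\quad\square$$

For $\chi,\psi$ of degree at most one, the quotient

$$\omega(\chi,\psi)=\frac{\chi(y)\psi(x)-\chi(x)\psi(y)}{x-y}$$

is a constant. We need the values

$$\omega(c-z,\,1-az)=1-ac,\qquad \omega(1-ez,\,1-e'z)=e-e',\qquad\omega(1,1)=0.$$

**Lemma 7.** *Let $\chi',\chi'',\psi',\psi''$ have degree at most one, and put $A=\chi'(x)\psi'(y)$ and $B=\chi''(y)\psi''(x)$. Then*

$$T[\chi'\chi'',\psi'\psi'']=\omega(\chi',\psi')\,B\,\sigma+\omega(\chi'',\psi'')\,A\,\tau+AB\,\nabla.\tag{6.2}$$

*Proof.* The two numerators in (3.1) are

$$\big(A+\omega(\chi',\psi')(x-y)\big)B\qquad\text{and}\qquad A\big(B-\omega(\chi'',\psi'')(x-y)\big).\qquad\square$$

*Proof of Theorem 2.* Substitute (5.3) and (5.1) into (4.1), and apply the operators one at a time, from left to right, to the functional $\varepsilon=[0,0,0]$. We follow one term $C_{n,k}D_{n-k}\Phi_k\nabla^k$ of one factor $\widehat P_n$.

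*The operator $T[\chi_m]$.* Lemma 6 with $\chi=\chi_m$ and $\psi=\phi$ gives

$$\nabla^rT[\chi_m]=T[\chi_m,\phi(q^rz)]\,\nabla^r+(1-q^r)(1-Qq^{2m+r-1})\,\sigma\tau\nabla^{r-1}.$$

The second term is step D4. To the first term we apply Lemma 7 with

$$\chi'=cq^m-z,\quad \psi'=1-aq^rz,\quad \chi''=dq^m-z,\quad \psi''=1-bq^rz.$$

The two constants in (6.2) are $1-acq^{m+r}$ and $1-bdq^{m+r}$. Under $\varepsilon\sigma^i\tau^j$ we have $(x,y)=(cq^i,dq^j)$, so

$$A=c(q^m-q^i)(1-adq^{j+r}),\qquad B=d(q^m-q^j)(1-bcq^{i+r}).$$

The three terms of (6.2) are therefore the steps D1, D2 and D3. Thus $[i,j,r]\,T[\chi_m]$ is the sum, over the four $D$-steps of rank $m$, of the weight times the functional at the endpoint.

We must still justify the restrictions on these steps. Suppose that $i,j\ge m$, which is automatic for $m=0$. A step that is not allowed then has $i=m$, $j=m$ or $r=0$, and its weight is zero. An allowed step ends at a point whose first two coordinates are at least $m+1$. By induction on $m$, the operator $D_{n-k}$ produces exactly the sequences of allowed $D$-steps of ranks $0,\dots,n-k-1$.

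*The operator $\Phi_k$.* Let $F_e$ be multiplication by $(1-ex)(1-ey)$. Then $\Phi_k$ is the product of the $F_e$ for $e=a,b,aq,bq,\dots,aq^{k-1},bq^{k-1}$. By (3.1),

$$\nabla F_e=T[1-ez,\,1-eqz].$$

For $r\ge1$, Lemma 6 (with $u_2=v_2=0$) and Lemma 7 (with $\chi''=\psi''=1$) give

$$\nabla^rF_e=T[1-ez,\,1-eq^rz]\,\nabla^{r-1}=(1-ex)(1-eq^ry)\,\nabla^r+e(1-q^r)\,\sigma\nabla^{r-1}.$$

For $r=0$ the final expression is also correct, with its last term omitted. At $(x,y)=(cq^i,dq^j)$ the two terms are the steps E1 and E2 with label $e$.

*The operator $C_{n,k}\nabla^k$.* It sends $[i,j,r]$ to $C_{n,k}[i,j,r+k]$. This is the jump.

Each factor $\widehat P_{n_t}$ therefore adds one block of size $n_t$ to the path. Applying the resulting functionals to the constant $1$ keeps exactly the paths that end at height $0$. $\square$

**Corollary 8.** *$\Lambda(n_1,\dots,n_s)$ can be written as a polynomial with nonnegative integer coefficients in*

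$$a,\ b,\ c,\ d,\ q,\ 1-q,\ 1-ab,\ 1-ac,\ 1-ad,\ 1-bc,\ 1-bd,\ 1-cd.$$

*Proof.* All exponents of $q$ in the weights are nonnegative. Use

$$1-eq^t=(1-e)+e(1-q)[t]\qquad\text{and}\qquad 1-Q=(1-ab)+ab(1-cd).\qquad\square$$

**Corollary 9.** *Let $0<q<1$, and let $a,b,c,d$ be positive numbers whose pairwise products are less than $1$. Then the coefficient of $P_{n_3}$ in $P_{n_1}P_{n_2}$ is strictly positive for $|n_1-n_2|\le n_3\le n_1+n_2$.*

*Proof.* Every path has positive weight, and $(Q)_N$ and $L(P_{n_3}^2)$ are positive. So it is enough to exhibit one element of $\mathcal P(n_1,n_2,n_3)$.

Let the second block have type $k=\min(n_2,n_3)$. Let all its $D$-steps be D4, and let exactly $n_1-|n_2-n_3|$ of its $E$-steps be E2. This number lies between $0$ and $2k$. The height before the jump is $n_3-k\ge0$, and after the jump it is $n_3$. Finish with $n_3$ steps D4. $\square$

**Corollary 10.** *If $(a,b,c,d)=(q^\alpha,q^\beta,q^\gamma,q^\delta)$ with $\alpha,\beta,\gamma,\delta\in\mathbb N$, then $\Lambda(n_1,\dots,n_s)/(1-q)^{4N}$ is a polynomial in $q$ with nonnegative integer coefficients.*

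*Proof.* We count the factors of the form $1-q^t$, ignoring the $q$-binomial coefficients. Write $\Delta r$ for the change in height. A $D$-step has $3+\Delta r$ such factors, and an $E$-step has $2+\Delta r$. The jump in a block of size $n$ and type $k$ has $n=n-k+\Delta r$.

So the block has $3(n-k)+4k+(n-k)+\Delta r=4n+\Delta r$ such factors, and the whole path has $4N$. Each of them becomes $[t]$ after division by $1-q$. $\square$

## 7. The Wilson and $q$-Charlier polynomials

Write $u^{\overline n}=u(u+1)\cdots(u+n-1)$, and let $\Sigma=\alpha+\beta+\gamma+\delta$. The Wilson polynomials [18, §9.1] are

$$W_n(t)=(\alpha+\beta)^{\overline n}(\alpha+\gamma)^{\overline n}(\alpha+\delta)^{\overline n}\sum_{k=0}^n\frac{(-n)^{\overline k}\,(n+\Sigma-1)^{\overline k}\,\prod_{h<k}\big((\alpha+h)^2+t\big)}{(\alpha+\beta)^{\overline k}(\alpha+\gamma)^{\overline k}(\alpha+\delta)^{\overline k}\,k!}.$$

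Let $L_W$ be their normalized functional.

**Corollary 11.** *The quantity*

$$(-1)^N\,\Sigma^{\overline N}\,L_W(W_{n_1}\cdots W_{n_s})$$

*is a polynomial in $\alpha,\beta,\gamma,\delta$ with nonnegative integer coefficients. It is the generating function of $\mathcal P(n_1,\dots,n_s)$ for the following weights, where the labels $e$ are now $\alpha,\beta,\alpha+1,\beta+1,\dots$:*

$$\begin{aligned}
\text{D1}&:\ (j-m)(\alpha+\gamma+m+r)(\beta+\gamma+i+r),\\
\text{D2}&:\ (i-m)(\beta+\delta+m+r)(\alpha+\delta+j+r),\\
\text{D3}&:\ (i-m)(j-m)(\alpha+\delta+j+r)(\beta+\gamma+i+r),\\
\text{D4}&:\ r(\Sigma+2m+r-1),\\
\text{E1}&:\ (e+\gamma+i)(e+\delta+j+r),\\
\text{E2}&:\ r,\\
\text{jump}&:\ \tbinom nk(\alpha+\beta+k)^{\overline{n-k}}(\gamma+\delta+n-k)^{\overline k}.
\end{aligned}$$

*Proof.* Take $\alpha,\beta,\gamma,\delta>0$. Put $(a,b,c,d)=(q^\alpha,q^\beta,q^\gamma,q^\delta)$ and $X=2-(1-q)^2t$. As $q\to1$, (2.1) shows that $p_n/(1-q)^{3n}$ tends to $W_n(t)$ coefficientwise, and $W_n$ has degree exactly $n$.

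The value $L(f)$ is the coefficient of $p_0$ when $f$ is expanded in the $p_n$, so it also passes to the limit. Divide (4.2) by $(1-q)^{4N}$ and use the count in the proof of Corollary 10. Both sides are rational in $\alpha,\beta,\gamma,\delta$, so the identity holds in general. $\square$

At the other end of the scheme, let $a=b=c=d=0$. Only D4, E1 and the jumps have nonzero weight. A block of size $n$ and type $k$ that starts at height $r$ then has weight ${n\brack k}(q^{r-n+k+1})_{n-k}$. This is the path form of the inhomogeneous matchings of [13]: the block closes $n-k$ of the $r$ open arcs and opens $k$ new ones.

Finally we return to the $q$-Charlier polynomials $C_n(u)$ of [8], with their parameter renamed $t$. They are the monic polynomials satisfying

$$uC_n=C_{n+1}+(tq^n+[n])C_n+tq^{n-1}[n]C_{n-1}.$$

Let $L_q$ be their normalized functional.

**Corollary 12.** *For any number of factors, $L_q(C_{n_1}\cdots C_{n_s})$ is the generating function of the paths in $\mathcal P(n_1,\dots,n_s)$ that avoid D1 and D3, and in which every $E$-step with a label $bq^m$ is E1. Those $E$-steps have weight $1$, and a jump has weight ${n\brack k}$. For rank $m$, or label $aq^m$, the other weights are*

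$$\text{D2}:\ t(q-1)q^m[i-m],\qquad \text{D4}:\ [r],\qquad \text{E1}:\ tq^{m+i},\qquad \text{E2}:\ q^m[r].$$

*Proof.* For $b=d=0$ the three-term recurrence [18, §14.8] reads

$$(a+c-X)P_n=P_{n+1}+(a+c)(1-q^n)P_n+(1-q^n)(1-acq^{n-1})P_{n-1}.$$

Put $a=\kappa$, $c=\kappa t(q-1)$ and $a+c-X=\kappa(1-q)(u-t)$. As $\kappa\to\infty$, the recurrence shows that $P_n/(\kappa(1-q))^n$ tends to $C_n(u)$.

Now divide (4.2) by $(\kappa(1-q))^N$. Divide the weight of each D2 and E2 by $\kappa(1-q)$, that of each D4 by $1-q$, and that of each E1 with a label $aq^m$ by $\kappa^2(1-q)$. The last two kinds of steps are equal in number, because the path ends at height $0$. So this uses up the whole divisor, and the limits are the stated weights. $\square$

For instance, $\mathcal P(2,1,2)$ has three such paths, of total weight $t^2q(1+q)^2(1+t(q-1))$. This is the example in [8, §4]. The negative coefficients found there all come from the factor $q-1$ in step D2. Corollary 12 also makes explicit the positivity in $q-1$ stated in [8, Corollary 9].

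The continuous $q$-Jacobi polynomials have two parameters of each sign. Theorem 2 applies to them, but some of its terms are then negative. We do not know a model for this case in which all weights are positive.
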